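\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Err}{\operatorname{Err}}

\begin{document}

\title[Low-discrepancy sequences in high dimension]{Low-discrepancy sequences for piecewise smooth functions on high-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit infinite sequence on $\T^d$ whose first $N$ terms have discrepancy at most $N^{-1/(2\log_2(d+1))}$, up to logarithmic factors, with respect to every bounded family of sets definable in an o-minimal structure. This includes semialgebraic sets of any fixed complexity. With an arbitrarily small loss in the exponent, the same rate holds for the integration of smooth functions over smooth domains, without assumptions of convexity or curvature. Earlier explicit sequences gave exponents of order $1/d$. The proof combines Weil's bound, Yomdin-Gromov parametrizations and an induction on scales.
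\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $h$ be a bounded Borel function with bounded support in $\R^d$, and let $T=\{t(j)\}_{j=1}^N$ be a collection of points on $\T^d=\R^d/\Z^d$, with repetitions allowed. Sampling the periodization of $h$ at these points gives a quadrature rule with error
\[
\Err(T,h)=\left|\frac1N\sum_{j=1}^N\sum_{m\in\Z^d}h(t(j)+m)-\int_{\R^d}h(t)\,dt\right|.
\]
The discrepancy of $T$ with respect to a family $\mathcal E$ of sets is
\[
D(T,\mathcal E)=\sup_{E\in\mathcal E}\Err(T,\chi_E).
\]
For boxes with sides parallel to the axes, there are explicit sequences with discrepancy $N^{-1}\log^dN$. The dimension enters only through the logarithm, and this is the basis of quasi-Monte Carlo integration. The picture changes when $h$ jumps across a hypersurface in general position. L. Brandolini, L. Colzani, G. Gigante and G. Travaglini identified the discrepancy which is relevant in this case.

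\begin{theorem}[\cite{BCGT1}]\label{KH}
Let $\Omega\subset\R^d$ be a bounded Borel set, and let $\mathcal I_\Omega$ be the family of the sets $\Omega\cap(J+\Z^d)$, where $J$ is a closed axis-parallel box with sides shorter than $1$. Then, for every smooth $\Z^d$-periodic function $f$,
\[
\Err(T,f\chi_\Omega)\le D(T,\mathcal I_\Omega)\sum_{\alpha\in\{0,1\}^d}2^{d-|\alpha|}\|\partial^\alpha f\|_{L^1(\T^d)}.
\]
\end{theorem}

In \cite{BCGT2} the same authors proved that certain algebraic Kronecker sequences satisfy $D(T,\mathcal I_\Omega)\le cN^{-2/3}\log N$ when $\Omega$ is a planar convex domain with positive curvature. They treated higher dimensions in \cite{BCGT3}. There the exponent becomes $2/(d+1)$, as in E. Hlawka's theorem on lattice points in convex bodies \cite{H}. Without curvature one can use the comparison with boxes due to H. Niederreiter and J. Wills \cite{NW}, which gives the exponent $1/d$. Lattices cannot do better in general, since Minkowski's theorem shows that a lattice with $N$ points per unit cube misses a slab of width $cN^{-1/d}$. All these bounds suffer from the curse of dimensionality: they guarantee accuracy $\varepsilon$ only with $\varepsilon^{-d/2}$ points or more.

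Much better point sets exist. Random points have discrepancy about $N^{-1/2}$ for every family of finite Vapnik-Chervonenkis dimension, and for balls the optimal exponent is $1/2+1/(2d)$, see \cite{BC}. For a given semialgebraic family the random choice can be replaced by a deterministic search \cite{CM}, whose output and running time depend on the family. What is missing is a formula. J. Dick's survey \cite{D1} explains how the need for explicit points adapted to general test sets arises in sampling by inversion and by acceptance-rejection.

In this paper we give such a formula, with an exponent of order $1/\log d$ instead of $1/d$. It works at once for all the sets of the following kind.

\begin{definition}\label{omin}
An o-minimal structure is a collection of subsets of the spaces $\R^n$, called definable sets, which contains the semialgebraic sets, is closed under Boolean operations, Cartesian products and coordinate projections, and in which every subset of $\R$ is a finite union of points and intervals. A function is definable if its graph is. A family $\mathcal E=\{E_a\}_{a\in\mathcal A}$ of subsets of $\R^d$ is definable if $\mathcal A$ and $\{(a,x):a\in\mathcal A,\ x\in E_a\}$ are definable. It is bounded if all its members lie in one ball.
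\end{definition}

For example, the subsets of a cube described by a given number of polynomial inequalities of a given degree form a bounded definable family. There is an o-minimal structure which contains the exponential and all bounded domains with analytic boundary \cite{DM}. Every o-minimal structure can be enlarged so as to contain the Gaussian distribution function $\Phi$ \cite{Sp}.

Our points are sums of rescaled copies of one of N. M. Korobov's $p$-sets \cite{K}. Let $L\ge0$ be the integer with $2\le d2^{-L}<4$. Given an integer $B\ge2$, put $R=B^{2^L}$, let $p$ be the least prime larger than $R^2$, and write
\[
v(z)=\left(\left\{\frac zp\right\},\left\{\frac{z^2}p\right\},\ldots,\left\{\frac{z^d}p\right\}\right),
\]
where the braces denote fractional parts. Let $X_d(B)\subset[0,1)^d$ be the collection of the points
\begin{equation}\label{points}
\frac kB+\frac{v(z_0)}{B}+\frac{v(z_1)}{B^2}+\frac{v(z_2)}{B^4}+\cdots+\frac{v(z_{L-1})}{B^{2^{L-1}}}\pmod{\Z^d},
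\end{equation}
with $k\in\{0,\ldots,B-1\}^d$ and $z_0,\ldots,z_{L-1}\in\{0,\ldots,p-1\}$. When $L=0$ only the term $k/B$ is present. Set $\vartheta_d=2L+d2^{-L}$. Since $p<2R^2$, and $x\le2\log_2x$ for $2\le x\le4$, we have
\begin{equation}\label{card}
R^{\vartheta_d}\le\#X_d(B)=B^dp^L\le2^LR^{\vartheta_d},\qquad 2\le\vartheta_d\le2\log_2d.
\end{equation}

\begin{theorem}\label{finite}
Let $\mathcal E$ be a bounded family of subsets of $\R^d$, definable in some o-minimal structure. There is a constant $c$, depending only on $\mathcal E$, such that for every $B\ge2$
\[
D(X_d(B),\mathcal E)\le c\,R^{-1}(\log R)^{(L+4)d}.
\]
\end{theorem}

To obtain an infinite sequence $\{t(j)\}_{j\ge1}$ on $\T^d$, list the points of $X_{d+1}(2^k)$ in increasing order of the last coordinate, breaking ties lexicographically, and delete that coordinate. Then concatenate these lists for $k=1,2,3,\ldots$ The next theorem is the main result of the paper.

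\begin{theorem}\label{main}
Let $T_N$ consist of the first $N\ge2$ terms of this sequence, and let
\[
\gamma=\frac1{2\log_2(d+1)}.
\]
(i) If $\mathcal E$ is a bounded family of subsets of $\R^d$, definable in some o-minimal structure, then
\[
D(T_N,\mathcal E)\le c\,N^{-\gamma}\log^\kappa N,
\]
where $c$ depends only on $\mathcal E$, and $\kappa$ only on $d$. The same bound holds for $D(T_N,\mathcal I_\Omega)$ if $\Omega$ is bounded and definable, and for $\Err(T_N,h)$ if $h$ is a bounded definable function with bounded support, with $c$ depending on $\Omega$ or on $h$.

\noindent(ii) If $\Omega$ is a compact domain with $\mathcal C^\infty$ boundary, then for every $\varepsilon>0$
\[
D(T_N,\mathcal I_\Omega)\le c(\Omega,\varepsilon)\,N^{-\gamma+\varepsilon}.
\]
\end{theorem}

Neither the sequence nor the exponent depends on the complexity of the sets, which in (i) may have flat parts, corners and cusps. One may also take $h(x)=F(\Phi^{-1}(x_1),\ldots,\Phi^{-1}(x_d))$ on $(0,1)^d$, so that the theorem applies to the Gaussian integral of any bounded definable function $F$. The exponent $\gamma$ exceeds $1/d$ for $d\ge6$, and exceeds $2/(d+1)$ for $d\ge16$. For $d=1023$ it is $1/20$, against $1/1023$ and $1/512$.

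For boundaries of finite smoothness, Theorem \ref{finite} gives asymptotically optimal exponents. For integers $\beta,M\ge2$, let $\mathcal S_{\beta,M}$ be the family of the sets $\{x\in[0,1)^d:g(x)\le0\}$, where $g\in\mathcal C^\beta([0,1]^d)$ satisfies
\[
\max_{|\alpha|\le\beta}\|\partial^\alpha g\|_\infty\le M,\qquad|\{x\in[0,1]^d:|g(x)|\le u\}|\le Mu\quad\text{for all }u>0.
\]

\begin{theorem}\label{smooth}
There are explicit collections $T$, with arbitrarily large cardinality $N$, such that
\[
D(T,\mathcal S_{\beta,M})\le c\,N^{-\beta/(d+2(\beta-1)\log_2d)}\log^\kappa N.
\]
Every collection of $N$ points satisfies $D(T,\mathcal S_{\beta,M})\ge c'N^{-\beta/(d+\beta-1)}$. Here $c,c'>0$ depend only on $d,\beta,M$, and $\kappa$ only on $d$.
\end{theorem}

The lower bound is a standard argument, included for comparison. The ratio of the two exponents tends to $1$ when $d\to\infty$ and $\beta=o(d/\log d)$. Theorem \ref{main}, on the other hand, does not reach the rate of random points. We do not know whether a formula can give an exponent independent of $d$ for all definable families, and we make no claim about the size of the constants.

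The proof rests on the following idea. By Weil's bound, a $p$-set integrates accurately every function whose Fourier transform has small $L^1$ norm, a fact exploited by Dick in \cite{D2}. For the characteristic function of a curved set, seen at resolution $1/R$, this norm is about $R^{(d-1)/2}$. But if we look at the set through a window of size $\ell$ and at resolution $\ell^2$, the norm is logarithmic on average. This is a form of the wave packet decomposition of harmonic analysis, see \cite{SSS}. Hence one $p$-set takes us from scale $\ell$ to scale $\ell^2$, and about $\log_2d$ of them take us from scale $R^{-2/d}$, where a full grid is affordable, to scale $1/R$. The windows where the norm is large can be enclosed in definable sets of small measure, so the previous step of the induction shows that few of our points fall there.

\section{Proofs and auxiliary results}

We fix an o-minimal structure and use the following standard consequences of cell decomposition, see \cite[Chapters 3 and 4]{vdD}. Definable sets are Borel and their boundaries have measure zero. In a definable family, the intersection of a member with a line has a uniformly bounded number of components. The length of a member of a bounded definable family of subsets of $\R$ is a definable function of the parameter. Finally, anything described by a first order formula from definable data is definable.

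We write $e(x)=e^{2\pi ix}$ and $\widehat F(\xi)=\int F(x)e(-\xi\cdot x)\,dx$. The letter $c$ denotes constants which may depend on $d$ and on the families under consideration, but never on $B$, on $\ell$, or on the individual member of a family.

Our main tool is the parametrization theorem of Y. Yomdin \cite{Y} and M. Gromov \cite{G}, extended to o-minimal structures by J. Pila and A. Wilkie \cite{PW}. We need the version with disjoint charts due to B. Kocel-Cynk, W. Paw\l ucki and A. Valette.

\begin{theorem}[\cite{KPV}]\label{YG}
Let $\{E_a\}_{a\in\mathcal A}$ be a definable family of subsets of $[0,1]^d$, and let $q\ge1$. There are a constant $c$, finitely many definable sets $\mathcal A_k\subset\mathcal A$, and definable maps $\phi_k:\mathcal A_k\times[0,1]^d\to[0,1]^d$ with the following properties. If $a\in\mathcal A_k$, then $\phi_k(a,\cdot)$ has $\mathcal C^q$ norm at most $c$ and is a diffeomorphism of $(0,1)^d$ onto its image. For each $a$, these images are pairwise disjoint and their union differs from $E_a$ by a set of measure zero.
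\end{theorem}

This is the uniform parametrization theorem of \cite{KPV}, applied to the closures of the interiors of the sets $E_a$. These closures are empty or of pure dimension $d$, and differ from the $E_a$ by null sets.

Let $\lambda$ be Lebesgue measure on $[0,1]^d$. Let $\omega$ and $\nu$ be the uniform probability measures on $\{0,1/p,\ldots,(p-1)/p\}^d$ and on $\{v(z):0\le z<p\}$. Their images under $x\mapsto\ell x$ are denoted by $\lambda_\ell$, $\omega_\ell$ and $\nu_\ell$. The first two lemmas are standard.

\begin{lemma}\label{weil}
If $p>d$, then $|\widehat\nu(\xi)-\widehat\omega(\xi)|\le c\,p^{-1/2}\log^dp$ for every $\xi\in\R^d$.
\end{lemma}

\begin{proof}
For $k\in\{0,\ldots,p-1\}^d$, expand $e(-\xi\cdot k/p)=\sum_nb_ne(n\cdot k/p)$, where $n$ runs over $(\Z/p\Z)^d$. Then $b_0=\widehat\omega(\xi)$. Summing geometric progressions, and writing $\|\cdot\|$ for the distance to $\Z$, we get
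\[
\sum_n|b_n|\le\prod_{j=1}^d\sum_{n_j=0}^{p-1}\min\left(1,\frac1{2p\|(\xi_j+n_j)/p\|}\right)\le c\log^dp.
\]
Moreover,
\[
\widehat\nu(\xi)-\widehat\omega(\xi)=\sum_{n\ne0}b_n\,\frac1p\sum_{z=0}^{p-1}e\left(\frac{n_1z+\cdots+n_dz^d}p\right),
\]
and each sum over $z$ has modulus at most $(d-1)p^{1/2}$ by Weil's theorem \cite{W}.
\end{proof}

\begin{lemma}\label{lines}
Let $E$ belong to a bounded definable family, and let $0<\ell\le1$.

\noindent(i) For every $x\in\R^d$, $|\omega_\ell(E-x)-\lambda_\ell(E-x)|\le c/p$.

\noindent(ii) The sets $E^+=E+[0,\ell]^d$ and $E^-=\{x:x-[0,\ell]^d\subset E\}$ satisfy $|E^+\setminus E^-|\le c\ell$.
\end{lemma}

\begin{proof}
In (i), both measures are products. Replace their factors one at a time. The one-dimensional sections of $E-x$ are unions of at most $c$ intervals, and on each interval the discrete and the continuous factor differ by at most $2/p$.

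In (ii), $E^+$ is obtained from $E$ by adding a segment of length $\ell$ in each of the $d$ coordinate directions. The intermediate sets belong to bounded definable families. Hence each step increases the length of every section in the corresponding direction by at most $c\ell$, and the volume by at most $c\ell$. The set $E^-$ is obtained in the same way, by shortening intervals.
\end{proof}

The volume of a member of a definable family need not be a definable function of the parameter. The following substitute is enough for us.

\begin{lemma}\label{volume}
Let $\{Z_a\}$ be a bounded definable family of subsets of $\R^n$. There is a definable function $V(a)\ge0$ such that, for all $a$ and all $0<\varepsilon\le1/3$,
\[
V(a)\le|Z_a|\le c\,(V(a)+\varepsilon)\log^n(1/\varepsilon).
\]
\end{lemma}

\begin{proof}
After rescaling, $Z_a\subset[0,1]^n$. For a function $F:[0,1]\to[0,1]$, put $F^*=\sup_{s>0}s|\{F>s\}|$. If $F$ belongs to a definable family of functions, then $F^*\in[0,1]$ is a definable function of the parameters. Let $\Lambda=\log(1/\varepsilon)\ge1$. From $\int_0^1F=\int_0^1|\{F>s\}|\,ds$ we get
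\[
F^*\le\int_0^1F\le\varepsilon+\Lambda F^*.
\]
Let $V_k$ be the result of applying this operation to $\chi_{Z_a}$ successively in the first $k$ variables, and let $U_k$ be the integral of $\chi_{Z_a}$ in those variables. By induction, $V_k\le U_k\le\Lambda^k(V_k+k\varepsilon)$. Take $V=V_n$.
\end{proof}

We now estimate the Fourier transform of a small piece of a chart. No lower bound on the Jacobian is assumed.

\begin{lemma}\label{piece}
Let $0<\ell\le1/2$ and $Q=u_0+[0,\ell]^d$. Let $\phi:Q\to\R^d$ have $\mathcal C^{d+1}$ norm at most $M$, and let $b$ be a function on $Q$ with $|\partial^\alpha b|\le M\ell^{-|\alpha|}$ for $|\alpha|\le d$. Then, with $c$ depending only on $d$ and $M$,
\[
\int_{|\zeta|_\infty\le\ell^{-2}}\left|\int_Qe(-\zeta\cdot\phi(u))\,b(u)\det\phi'(u)\,du\right|d\zeta\le c\log^d(1/\ell).
\]
\end{lemma}

\begin{proof}
In a singular value decomposition of $\phi'(u_0)$, replace by $\ell$ every singular value smaller than $\ell$. The resulting matrix $H$ satisfies
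\[
\|H-\phi'(u_0)\|\le\ell,\qquad\|H\|\le c,\qquad\|H^{-1}\|\le\ell^{-1}.
\]
For $s\in[0,1]^d$ put $\rho(s)=\phi(u_0+\ell s)-\phi(u_0)-\ell Hs$. Then $\rho(0)=0$ and $\rho'(s)=\ell(\phi'(u_0+\ell s)-H)$, so that $\|\rho\|_{\mathcal C^{d+1}}\le c\ell^2$. Also,
\[
\det\phi'(u_0+\ell s)=\det H\,\det\left(I+\ell^{-1}H^{-1}\rho'(s)\right).
\]
It follows that, for $|\zeta|_\infty\le\ell^{-2}$, the function
\[
A_\zeta(s)=e(-\zeta\cdot\rho(s))\,b(u_0+\ell s)\det\left(I+\ell^{-1}H^{-1}\rho'(s)\right)
\]
has $\mathcal C^d$ norm at most $c$. With $\theta=\ell H^{\mathsf T}\zeta$, the modulus of the integral over $Q$ equals
\[
\ell^d|\det H|\left|\int_{[0,1]^d}e(-\theta\cdot s)A_\zeta(s)\,ds\right|\le c\,\ell^d|\det H|\prod_{j=1}^d\frac1{1+|\theta_j|}.
\]
Here we have integrated by parts once in each variable $s_j$ for which $|\theta_j|\ge1$. Since $d\theta=\ell^d|\det H|\,d\zeta$ and $|\theta|\le c/\ell$, integration in $\zeta$ gives the lemma.
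\end{proof}

Fix a smooth function $w$ with compact support, equal to $1$ on $[0,2]^d$. Given $\ell$, write $w_x(t)=w((t-x)/\ell)$. For a set $E$ and $r\in(0,1]^d$, define
\[
F_r(x)=r_1\cdots r_d\int_{\Pi_r}\left|\widehat{w_x\chi_E}(\xi)\right|d\xi,\qquad\Pi_r=\{\xi:r_j|\xi_j|\le\ell^{-2}\text{ for all }j\}.
\]
The next lemma is the key step. It says that $F_r$ is small on average, and that this is witnessed by a definable majorant.

\begin{lemma}\label{majorant}
Let $\{E_a\}_{a\in\mathcal A}$ be a bounded definable family. There are functions $W_r(x)=W(a,r,\ell,x)\ge0$, definable jointly in $a\in\mathcal A$, $r\in(0,1]^d$, $\ell\in(0,1/2]$ and $x\in\R^d$, which vanish for $x$ outside a fixed ball and satisfy
\[
\int_{\R^d}W_r(x)\,dx\le c.
\]
Moreover, if $E=E_a$ and $1/\ell$ is an integer, then
\[
F_r(x)\le c\,(1+W_r(x'))\log^{3d}(1/\ell)\qquad\text{for all }x\in\R^d,\ x'\in x+[0,\ell]^d.
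\]
\end{lemma}

\begin{proof}
Write $rs=(r_1s_1,\ldots,r_ds_d)$ and
\[
E_{a,r,y}=\{s\in[0,1]^d:y+rs\in E_a\}.
\]
These sets are empty for $y$ outside a fixed cube $K$. By Fubini's theorem, every continuous function $G$ satisfies
\[
\int_{E_a}G(t)\,dt=\int_K\int_{E_{a,r,y}}G(y+rs)\,ds\,dy.
\]
Apply Theorem \ref{YG}, with $q=d+1$, to the family $\{E_{a,r,y}\}$. For fixed $a$ and $r$, write $\phi_{k,y}$ for the resulting charts, and $K_k$ for the set of $y\in K$ for which $\phi_{k,y}$ is defined. Then
\[
\widehat{w_x\chi_E}(\xi)=\sum_k\int_{K_k}e(-\xi\cdot y)\int_{[0,1]^d}e(-r\xi\cdot\phi_{k,y}(u))\,b_{k,y}(u)\,|\det\phi_{k,y}'(u)|\,du\,dy,
\]
where $b_{k,y}(u)=w_x(y+r\phi_{k,y}(u))$. Each Jacobian has constant sign on $(0,1)^d$, and $|\partial^\alpha b_{k,y}|\le c\ell^{-|\alpha|}$ for $|\alpha|\le d$.

Divide $[0,1]^d$ into $\ell^{-d}$ cubes $Q$ of side $\ell$. The substitution $\zeta=r\xi$ absorbs the factor $r_1\cdots r_d$ and maps $\Pi_r$ onto $\{|\zeta|_\infty\le\ell^{-2}\}$. By Lemma \ref{piece},
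\[
F_r(x)\le c\log^d(1/\ell)\sum_k\int_{K_k}\#\{Q:b_{k,y}\not\equiv0\text{ on }Q\}\,dy.
\]
The charts are uniformly Lipschitz. Thus there is a constant $c_1$ such that, if $b_{k,y}\not\equiv0$ on $Q$, then $|y+r\phi_{k,y}(u)-x'|\le c_1\ell$ for all $u\in Q$ and all $x'\in x+[0,\ell]^d$. Consequently
\[
F_r(x)\le c\log^d(1/\ell)\,\ell^{-d}\sum_k|Z_k(x')|,
\]
where
\[
Z_k(x')=\{(y,u)\in K_k\times[0,1]^d:|y+r\phi_{k,y}(u)-x'|\le c_1\ell\}.
\]
For each $k$, these sets form a bounded definable family in $\R^{2d}$, with parameters $a,r,\ell,x'$. They are empty for $x'$ outside a fixed ball, and integrating first in $x'$ shows that $\int|Z_k(x')|\,dx'\le c\ell^d$. Let $V_k$ be the function given by Lemma \ref{volume} for this family, and set $W_r=\ell^{-d}\sum_kV_k$. Both estimates follow from that lemma, with $\varepsilon=\ell^d$.
\end{proof}

We can now carry out the induction on scales.

\begin{proof}[Proof of Theorem \ref{finite}]
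The discrepancy is bounded by a constant, so we may assume that $B$ is large, and in particular that $p>d$. Put $\ell_i=B^{-2^i}$, so that $\ell_{i+1}=\ell_i^2$ and $\ell_L=1/R$. Let $\sigma_0$ be the measure on $\R^d$ with mass $B^{-d}$ at each point of $B^{-1}\Z^d$, and define
\[
\sigma_{i+1}=\sigma_i*\nu_{\ell_i},\qquad\mu_i=\sigma_i*\lambda_{\ell_i}.
\]
These measures are periodic and give mass $1$ to $[0,1)^d$, hence bounded mass to any fixed ball. By \eqref{points}, $\Err(X_d(B),\chi_E)=|\sigma_L(E)-|E||$.

Let $\delta_i=R^{-1}(\log R)^{(i+4)d}$. We claim that, for $0\le i\le L$ and for \emph{every} bounded definable family $\mathcal E$,
\begin{equation}\label{claim}
\sup_{E\in\mathcal E}\big|\mu_i(E)-|E|\big|\le c(\mathcal E,i)\,\delta_i.
\end{equation}
This holds for $i=0$, because $\mu_0$ is Lebesgue measure. Assume it for some $i<L$, write $\ell=\ell_i$, and let $E\in\mathcal E$. We have
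\begin{equation}\label{split}
\mu_{i+1}=\mu_i*\lambda_{\ell^2}+\sigma_i*(\omega_\ell-\lambda_\ell)*\lambda_{\ell^2}+\sigma_i*\tau,\qquad\tau=(\nu_\ell-\omega_\ell)*\lambda_{\ell^2}.
\end{equation}
The first term gives $E$ the mass $|E|+O(\delta_i)$, by \eqref{claim} applied to the family $\{E-y:E\in\mathcal E,\ y\in[0,1]^d\}$. The second gives it mass $O(1/p)$, by Lemma \ref{lines}(i). The third gives it the mass
\[
\int\Delta(x)\,d\sigma_i(x),\qquad\Delta(x)=\tau(E-x).
\]
Note that $|\Delta|\le1$ and that $\Delta$ vanishes outside a fixed ball.

The measure $\tau$ has a bounded density supported in $[0,2\ell]^d$, so that $\Delta(x)=\int(w_x\chi_E)(x+u)\,d\tau(u)$. Plancherel's theorem and Lemma \ref{weil} give
\[
|\Delta(x)|\le c\,\frac{\log^dR}R\int_{\R^d}\left|\widehat{w_x\chi_E}(\xi)\right|m(\xi)\,d\xi,\qquad m(\xi)=\prod_{j=1}^d\min\left(1,\frac1{\ell^2|\xi_j|}\right).
\]
Let $J$ be the least integer with $2^J\ge\ell^{-2d}$. The integral of $m^2$ over $\{|\xi|_\infty>2^J\ell^{-2}\}$ is at most $c\ell^{-2d}2^{-J}\le c$. Since $\|w_x\chi_E\|_2\le c$, this region contributes at most $c$ to the last integral, by the Cauchy-Schwarz inequality.

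Let $\mathcal R=\{1,2^{-1},\ldots,2^{-J}\}^d$, a set with at most $c\log^dR$ elements. If $|\xi|_\infty\le2^J\ell^{-2}$, choose $r\in\mathcal R$ with each $r_j$ as large as possible subject to $\xi\in\Pi_r$. Then $m(\xi)\le2^dr_1\cdots r_d$. By Lemma \ref{majorant} we conclude that, for every $x'\in x+[0,\ell]^d$,
\[
|\Delta(x)|\le c\,\frac{\log^dR}R\left(1+\sum_{r\in\mathcal R}F_r(x)\right)\le c\,\delta_0\sum_{r\in\mathcal R}(1+W_r(x')).
\]
Since also $|\Delta|\le1$,
\[
|\Delta(x)|\le c\sum_{r\in\mathcal R}\big(\delta_0+\min(1,\delta_0W_r(x'))\big).
\]
Average over $x'\in x+[0,\ell]^d$ and integrate with respect to $\sigma_i$ over a fixed ball containing the support of $\Delta$. As $\mu_i=\sigma_i*\lambda_\ell$, we obtain
\[
\int|\Delta|\,d\sigma_i\le c\sum_{r\in\mathcal R}\left(\delta_0+\int\min(1,\delta_0W_r)\,d\mu_i\right).
\]
The sets $\{x:W(a,r,\ell,x)>s\}$, with parameters $a$, $r$, $\ell$ and $s>0$, form a single bounded definable family. It depends on $\mathcal E$ but not on $B$. The induction hypothesis, applied to this family, gives
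\begin{align*}
\int\min(1,\delta_0W_r)\,d\mu_i&=\int_0^1\mu_i(\{\delta_0W_r>s\})\,ds\\
&\le\int_0^1|\{\delta_0W_r>s\}|\,ds+c\delta_i\le\delta_0\int_{\R^d}W_r(x)\,dx+c\delta_i\le c\delta_i.
\end{align*}
Thus the third term of \eqref{split} contributes at most $c\delta_i\log^dR=c\delta_{i+1}$, and \eqref{claim} is proved.

Finally, take the sets $E^\pm$ of Lemma \ref{lines}(ii), with $\ell=\ell_L=1/R$. For $u\in[0,\ell]^d$ we have $\chi_{E^-}(x+u)\le\chi_E(x)\le\chi_{E^+}(x+u)$. Hence
\[
\mu_L(E^-)\le\sigma_L(E)\le\mu_L(E^+).
\]
The sets $E^\pm$ belong to bounded definable families independent of $B$. By \eqref{claim} and Lemma \ref{lines}(ii), both outer terms equal $|E|+O(\delta_L)$.
\end{proof}

To pass to smooth boundaries we use Taylor polynomials.

\begin{lemma}\label{taylor}
Let $S\in\mathcal S_{\beta,M}$, and divide $[0,1)^d$ into $n^d$ half-open cubes $Q$ of side $1/n$. There are sets $S^-\subset S\subset S^+\subset[0,1)^d$ with $|S^+\setminus S^-|\le cn^{-\beta}$ such that every $S^\pm\cap Q$ has the form $\{x\in Q:P(x)\le0\}$, with $P$ a polynomial of degree less than $\beta$. For all but $cn^{d-1}$ cubes, $S^\pm\cap Q$ is empty or equal to $Q$.
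\end{lemma}

\begin{proof}
Let $g$ define $S$. If $g$ has no zero in $Q$, then $S\cap Q$ is empty or equal to $Q$, and we leave it unchanged. The other cubes lie in $\{|g|\le c/n\}$, so there are at most $cn^{d-1}$ of them. On each, choose a Taylor polynomial $P_Q$ of degree less than $\beta$ with $|g-P_Q|\le c_0n^{-\beta}$, and put $S^\pm\cap Q=\{x\in Q:P_Q(x)\le\pm c_0n^{-\beta}\}$. Then $S^-\subset S\subset S^+$ and $S^+\setminus S^-\subset\{|g|\le2c_0n^{-\beta}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $N_k=\#X_{d+1}(2^k)$ and $\vartheta=\vartheta_{d+1}$. By \eqref{card} and Theorem \ref{finite}, the discrepancy of $X_{d+1}(2^k)$ with respect to a bounded definable family is at most $c\varepsilon_k$, where $\varepsilon_k=N_k^{-1/\vartheta}\log^\kappa N_k$ and $\kappa$ depends only on $d$.

Consider the first $n$ points of the $k$-th list, and let $s\in[0,1)$ be the deleted coordinate of the last of them. They include all the points whose deleted coordinate is less than $s$, and none whose deleted coordinate is greater than $s$. We apply the discrepancy bound to the sets $E\times[0,s)$ and $E\times[0,s]$, with $E\in\mathcal E$. It shows that the sum of $\sum_m\chi_E(t+m)$ over these $n$ points is $N_ks|E|+O(N_k\varepsilon_k)$. The same argument with $E=[0,1)^d$ gives $n=N_ks+O(N_k\varepsilon_k)$. Hence the sum equals $n|E|+O(N_k\varepsilon_k)$.

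Suppose that $t(N)$ belongs to the $k$-th list. By \eqref{card}, the numbers $N_j$ are comparable to the terms of an increasing geometric progression, and so $N_k\le cN$. Since $2\le\vartheta\le1/\gamma$,
\[
D(T_N,\mathcal E)\le\frac cN\sum_{j\le k}N_j\varepsilon_j\le cN^{-1/\vartheta}\log^\kappa N\le cN^{-\gamma}\log^\kappa N.
\]

If $\Omega$ is bounded and definable, its intersections with boxes form a bounded definable family. Each member of $\mathcal I_\Omega$ is a disjoint union of a bounded number of such intersections. If $h$ is as in the statement, write
\[
h=\int_0^{\sup|h|}\left(\chi_{\{h>s\}}-\chi_{\{h<-s\}}\right)ds
\]
and apply the estimate to these level sets.

(ii) Write $\Omega=\{g\le0\}$, with $g$ smooth and $\nabla g\ne0$ on $\{g=0\}$. Fix $\beta\ge2$. If $M$ is large enough, each member of $\mathcal I_\Omega$ is a disjoint union of a bounded number of integer translates of sets $S\cap J$, with $S\in\mathcal S_{\beta,M}$ and $J$ a box. Let $\delta=N^{-\gamma}\log^\kappa N$, which we may assume to be less than $1$. In the notation of Lemma \ref{taylor}, all the sets $S^\pm\cap Q\cap J$ belong to one bounded semialgebraic family. The same is true of the intersection of $J$ with a run of consecutive full cubes in a column. There are at most $cn^{d-1}$ maximal runs, since by continuity of $g$ a run of cubes on which $g<0$ ends either at a face of $[0,1)^d$ or next to a cube whose closure contains a zero of $g$. By (i),
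\[
\Err(T_N,\chi_{S\cap J})\le\max_\pm\Err(T_N,\chi_{S^\pm\cap J})+|S^+\setminus S^-|\le c\,n^{d-1}\delta+c\,n^{-\beta}.
\]
The choice $n=\lceil\delta^{-1/(d-1+\beta)}\rceil$ gives $D(T_N,\mathcal I_\Omega)\le c\delta^{\beta/(d-1+\beta)}$. It remains to take $\beta$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Given $B$, let $n=\lceil R^{1/(\beta-1)}\rceil$ and
\[
T=\{(k+t)/n:k\in\{0,\ldots,n-1\}^d,\ t\in X_d(B)\}.
\]
By \eqref{card}, $T$ has $N\le cn^{d+2(\beta-1)\log_2d}$ points. Let $S^\pm$ be as in Lemma \ref{taylor}. A cube $Q$ for which $S^\pm\cap Q$ is empty or equal to $Q$ contributes no error. By rescaling and Theorem \ref{finite}, each of the at most $cn^{d-1}$ other cubes contributes at most $cn^{-d}R^{-1}\log^\kappa R$. Therefore
\[
D(T,\mathcal S_{\beta,M})\le cn^{-1}R^{-1}\log^\kappa R+cn^{-\beta}\le cn^{-\beta}\log^\kappa N,
\]
which is the upper bound.

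Now let $T$ be any collection of $N$ points in $[0,1)^d$, and let $n$ be the least integer with $n^{d+\beta-1}\ge2N$. Divide the unit cube into open boxes with sides $n^{-1},\ldots,n^{-1},n^{-\beta}$. In some layer $s<x_d<s+n^{-\beta}$, at least half of the boxes contain no point of $T$. Fix a smooth nonzero function $\psi\ge0$ with compact support in $(0,1)^{d-1}$, all of whose derivatives of order at most $\beta$ are bounded by $1/2$. Write $x=(x',x_d)$, and let $\Psi(x')=n^{-\beta}\sum_k\psi(nx'-k)$, where $k$ indexes the empty boxes of that layer. The functions $x_d-s$ and $x_d-s-\Psi(x')$ define two members of $\mathcal S_{\beta,M}$ which contain the same points of $T$. Their volumes differ by at least $\frac12n^{-\beta}\int\psi$, so the error for one of them is at least $c'N^{-\beta/(d+\beta-1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J. Beck and W. W. L. Chen, \emph{Irregularities of distribution}, Cambridge University Press, 1987.

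\bibitem{BCGT1} L. Brandolini, L. Colzani, G. Gigante and G. Travaglini, \emph{On the Koksma-Hlawka inequality}, J. Complexity 29 (2013), 158--172.

\bibitem{BCGT2} L. Brandolini, L. Colzani, G. Gigante and G. Travaglini, \emph{Low-discrepancy sequences for piecewise smooth functions on the two-dimensional torus}, arXiv:1503.06655.

\bibitem{BCGT3} L. Brandolini, L. Colzani, G. Gigante and G. Travaglini, \emph{Low-discrepancy sequences for piecewise smooth functions on the torus}, in: Contemporary Computational Mathematics, a celebration of the 80th birthday of Ian Sloan, Springer, 2018.

\bibitem{CM} B. Chazelle and J. Matou\v sek, \emph{On linear-time deterministic algorithms for optimization problems in fixed dimension}, J. Algorithms 21 (1996), 579--597.

\bibitem{D1} J. Dick, \emph{Applications of geometric discrepancy in numerical analysis and statistics}, arXiv:1311.3830.

\bibitem{D2} J. Dick, \emph{Numerical integration of H\"older continuous, absolutely convergent Fourier, Fourier cosine, and Walsh series}, J. Approx. Theory 183 (2014), 14--30.

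\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{G} M. Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque 145--146 (1987), 225--240.

\bibitem{H} E. Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. 54 (1950), 1--36.

\bibitem{KPV} B. Kocel-Cynk, W. Paw\l ucki and A. Valette, \emph{$\mathcal C^p$-parametrization in o-minimal structures}, Canad. Math. Bull. 62 (2019), 99--108.

\bibitem{K} N. M. Korobov, \emph{Number-theoretic methods in approximate analysis} (in Russian), Fizmatgiz, Moscow, 1963.

\bibitem{NW} H. Niederreiter and J. M. Wills, \emph{Diskrepanz und Distanz von Ma\ss en bez\"uglich konvexer und Jordanscher Mengen}, Math. Z. 144 (1975), 125--134.

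\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991), 231--251.

\bibitem{Sp} P. Speissegger, \emph{The Pfaffian closure of an o-minimal structure}, J. Reine Angew. Math. 508 (1999), 189--211.

\bibitem{W} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948), 204--207.

\bibitem{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
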